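\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title{Minimax Optimal Clustering of Bipartite Graphs\\ against a Monotone Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n_1$ rows of a bipartite stochastic block model with $n_2\gg n_1$ columns can be clustered at edge densities $p$ close to $(n_1n_2)^{-1/2}$, where almost every column is empty. We ask how much of this survives a monotone adversary, who may only add edges to dense blocks and delete edges from sparse blocks. When $n_1p$ is below a constant, such an adversary can turn the model exactly into an Erd\H{o}s--R\'enyi graph, however large $n_2$ is. When $n_1p\to\infty$, we determine the minimax misclustering exponent and the exact recovery threshold, with sharp constants, and attain them in polynomial time. The result covers all $n_2\ge n_1$, different numbers of row and column communities, unequal community sizes and general connectivity levels. For $K$ symmetric communities the exponent is $K^{-1}\min\{n_2(\sqrt p-\sqrt q)^2,\ n_1(p-q)\log(p/q)\}$. Monotone changes leave the exact recovery threshold of the ordinary planted partition model unchanged. Here they can move it by an arbitrarily large polynomial factor.
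\end{abstract}

\section{Introduction}

Many data sets record which of $n_1$ items occur in each of $n_2$ baskets, documents or constraints, with $n_2$ much larger than $n_1$. The standard benchmark for clustering the items is the Bipartite Stochastic Block Model (BiSBM). In this model additional columns compensate for sparsity. Ndaoud, Sigalla and Tsybakov \cite{NST} recover two row communities exactly at density $p\asymp\sqrt{\log n_1/(n_1n_2)}$. Braun and Tyagi \cite{BT} extend this to more communities and show that the order is optimal. At this density nothing useful can be said about a typical column.

It is natural to ask whether these guarantees come from the community structure or from the exact law of the noise. The usual test is the semirandom model of Blum and Spencer \cite{BS} and Feige and Kilian \cite{FK}. After the graph is drawn, an adversary makes any number of changes that reinforce the planted structure. For ordinary graphs with equal communities, such changes affect neither the exact recovery threshold nor the optimal error exponent.

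We show that bipartite graphs behave differently, and we compute the difference exactly. Consider two communities on each side. By chance, a few columns of class $1$ look like typical columns of class $2$. The adversary may join a row of class $1$ to these columns, and the row then appears to belong to class $2$. The proportion of such columns is governed by a Kullback--Leibler divergence, as in Stein's lemma. Increasing $n_2$ does not help, because it multiplies the misleading columns and the honest edges of a row by the same factor.

\subsection{Main contributions}
\begin{itemize}
\item We identify an explicit exponent $I$, given in \eqref{eq:I}, such that the minimax misclustering rate of the semirandom BiSBM is $e^{-(1+o(1))I}$ and the exact recovery threshold is $I=\log n_1$ (Corollary \ref{cor:main}). It combines a Chernoff--Hellinger divergence between rows with Kullback--Leibler divergences between columns.
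\item We attain this exponent in polynomial time, simultaneously against all adversaries (Theorem \ref{thm:upper}). The matching lower bound holds for all estimators (Theorem \ref{thm:lower}).
\item We show that the adversary can erase all information when $n_1p$ is below a constant (Theorem \ref{thm:collapse}). This includes the high-dimensional regime $n_1p\to0$ of \cite{NST,BT}, so no algorithm for that regime can tolerate monotone changes.
\end{itemize}

\subsection{Related work}
The unbalanced BiSBM was studied in connection with planted constraint satisfaction in \cite{FPV,FP}. Zhou and Amini \cite{ZA} obtain oracle error exponents when both sides can be clustered, using the divergence of Abbe and Sandon \cite{AS}. See \cite{Qing} for recent exact recovery guarantees for both sides. These works, like \cite{NST,BT}, concern the purely random model.

For ordinary graphs, semidefinite programs reach the exact recovery threshold despite monotone changes \cite{HWX,PW}. The optimal error exponent also survives \cite{FC,LM}. The closest negative result is due to Moitra, Perry and Wein \cite{MPW}, who showed that monotone changes shift the weak recovery threshold. That shift is by at most a constant factor. Brennan and Bresler \cite{BB} give a conditional, computational effect of monotone changes for a single hidden community. We know of no earlier determination of the semirandom limits of the BiSBM.

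Our initialization is the method of Gu\'edon and Vershynin \cite{GV}, whose robustness is known \cite{MPW}. Searching by convex programming for a subgraph that obeys a spectral bound is a familiar idea in robust community detection \cite{DDNS,LM}. The new ingredients are the conditions imposed on that subgraph, which yield the Kullback--Leibler exponent, and the adversaries of Section \ref{sec:lower}.

\subsection{Notation}
For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_1$ is the sum of the absolute values of the entries. Limits are taken as $n_1\to\infty$, and ``w.h.p.'' means with probability $1-o(1)$. Implicit constants may depend on the fixed parameters of Section \ref{sec:model} and on an accuracy parameter $\eta$, but never on $n_1,n_2$ or $p$.

\section{The statistical framework}\label{sec:model}

Rows have labels $z\in[K]^{n_1}$ and columns have labels $z'\in[L]^{n_2}$. Given the labels, the entries $A_{ij}$ are independent Bernoulli variables with means $\Pi_{z_iz'_j}$.

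\begin{assumption}[Sizes and densities]\label{ass:1}
The integers $K,L\ge2$ are fixed and $n_2\ge n_1$. We have $\Pi=p\Pi^0$, where $\Pi^0$ is a fixed positive matrix with largest entry $1$. For fixed positive probability vectors $\alpha$ and $\beta$, the $z'_j$ are i.i.d.\ with law $\beta$, and $z$ belongs to the set $\mathcal Z$ of labelings whose $k$-th class has size within $n_1^{3/4}$ of $\alpha_kn_1$ for every $k$.
\end{assumption}

Fix a level $\tau$ that is not an entry of $\Pi^0$, and put $\Sigma_{kl}=\one\{\Pi^0_{kl}>\tau\}$. A pair $(i,j)$ is \emph{high} if $\Sigma_{z_iz'_j}=1$ and \emph{low} otherwise. A \emph{monotone adversary} sees $(A,z,z')$, adds edges on high pairs and deletes edges on low pairs, possibly at random. We observe only the resulting matrix $G$. The parameters $\Pi,\Sigma,\alpha,\beta$ are known.

\begin{assumption}[Pattern]\label{ass:2}
The matrix $\Sigma$ has distinct rows, distinct columns, and no zero row.
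\end{assumption}

Two classes with the same pattern could be made identical by the adversary. Both assumptions are in force throughout. We write
\[
q=\min_{k,l}\Pi_{kl},\qquad \Lambda=\log(p/q),\qquad d_1=n_2p,\qquad d_2=n_1p .
\]
Thus $\Lambda$ is a constant, $d_1\geq d_2$ and $n_1d_1=n_2d_2$.

\paragraph{The exponent.}
For column classes $l\ne l'$, let
\[
\KL(l,l')=n_1\sum_{k:\,\Sigma_{kl}\ne\Sigma_{kl'}}\alpha_k\Big(\Pi_{kl}\log\frac{\Pi_{kl}}{\Pi_{kl'}}-\Pi_{kl}+\Pi_{kl'}\Big).
\]
A proportion of roughly $e^{-\KL(l,l')}$ of the columns of class $l'$ can pass for typical columns of class $l$.

For row classes $k\ne k'$, let $\cD_{kk'}=\{l:\Sigma_{kl}\ne\Sigma_{k'l}\}$. For $l\in\cD_{kk'}$, let $\bar k$ be the element of $\{k,k'\}$ with $\Sigma_{\bar kl}=0$, and set
\[
J_{kk'}(l)=\min\{\KL(l,l'):\ \Sigma_{\bar kl'}=1\}.
\]
This is the cost of giving a row of class $\bar k$ extra neighbors that appear to be of class $l$. For $S\subseteq\cD_{kk'}$, let
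\[
\CH_{kk'}(S)=n_2\max_{\lambda\in[0,1]}\sum_{l\in S}\beta_l\Big((1-\lambda)\Pi_{kl}+\lambda\Pi_{k'l}-\Pi_{kl}^{1-\lambda}\Pi_{k'l}^{\lambda}\Big).
\]
With the convention that an empty maximum is zero, define
\begin{equation}\label{eq:I}
I=\min_{k\ne k'}\ \min_{S\subseteq\cD_{kk'}}\ \max\Big\{\CH_{kk'}(S),\ \max_{l\in\cD_{kk'}\setminus S}J_{kk'}(l)\Big\}.
\end{equation}
In words, a row is lost when chance makes it ambiguous on the column classes in $S$ and the adversary disguises it on the others. We have $\KL(l,l')\asymp d_2$, and $\CH_{kk'}(S)\asymp d_1$ for $S\ne\emptyset$. Hence $I\asymp d_2$. Taking $S=\cD_{kk'}$ shows that $I\le d_1$. Once $n_2/n_1$ exceeds a constant, $S=\emptyset$ is optimal and $I$ does not depend on $n_2$.

\paragraph{Symmetric BiSBM.}
Suppose that $K=L$, that $\alpha$ and $\beta$ are uniform, and that $\Pi$ has diagonal entries $p$ and off-diagonal entries $q$. Then $\cD_{kk'}=\{k,k'\}$, both values of $J_{kk'}$ equal $n_1(p-q)\log(p/q)/K$, and
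\begin{equation}\label{eq:sym}
I=\frac1K\min\Big\{n_2(\sqrt p-\sqrt q)^2,\ n_1(p-q)\log\frac pq\Big\}.
\end{equation}
The first term is the exponent of an oracle that sees $A$ and the column labels. It is the minimum exactly when $n_2/n_1\le (p-q)\log(p/q)/(\sqrt p-\sqrt q)^2$, a constant larger than $4$.

\paragraph{Error criterion.}
The misclustering rate $r(\hat z,z)$ is the fraction of rows on which $\hat z$ and $z$ disagree, minimized over permutations of $[K]$. \emph{Almost full recovery} means that $r(\hat z,z)=o(1)$ w.h.p. \emph{Exact recovery} means that $r(\hat z,z)=0$ w.h.p. Both are required uniformly over $z\in\mathcal Z$ and over adversaries.

\section{Algorithm}

\subsection{Initialization}
For labelings $y,y'$, let $X(y,y')$ be the matrix with entries $\Sigma_{y_iy'_j}$. The initial estimate $z^{(0)}$ is computed in three steps.
\begin{enumerate}
\item Let $\hat X$ maximize $\langle G-\tau p\,\one\one^\top,X\rangle$ over $X\in[0,1]^{n_1\times n_2}$ of the form $X_{ij}=\langle u_i,v_j\rangle$ with $\|u_i\|^2\le1$ and $\|v_j\|^2\le K$.
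\item For each $K$-tuple of rows of $\hat X$, label every row by the nearest member of the tuple in $\ell_1$. Call this labeling $y$, and choose $y'$ column by column to minimize $\|\hat X-X(y,y')\|_1$. Keep the pair with the smallest value.
\item Among the pairs of label permutations that preserve $\Sigma$, apply the one that brings the class proportions of $(y,y')$ closest to $(\alpha,\beta)$. Output the row labels.
\end{enumerate}

\subsection{Refinement}\label{sec:refine}
The refinement looks for a plausible account of how $G$ arose. It must decide which edges on high pairs to count, since the adversary can concentrate any number of edges on a few mislabeled rows.

Fix $\eta\in(0,1)$. Let $\gamma>0$ be a small constant depending on $\eta$, and put $\delta=\gamma/(50\Lambda)$ and $\rho=e^{-(1-\eta/2)I}$. A \emph{row state} $s$ is a label in $[K]$ with a flag, \emph{regular} or \emph{exceptional}. A \emph{column state} $t$ is a label in $[L]$ with a flag, \emph{typical}, \emph{plain} or \emph{exceptional}.

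To test columns we use
\[
a_k(l,l')=\one\{\Sigma_{kl}\ne\Sigma_{kl'}\}\log\frac{\Pi_{kl}}{\Pi_{kl'}},\qquad
\mu(l,l')=n_1\sum_k\alpha_k\Pi_{kl}\,a_k(l,l').
\]
We take $\gamma$ so small that $\mu(l,l')+\mu(l',l)\ge3\gamma d_2$ for all $l\neq l'$.

To test rows we use only the classes that are costly to imitate, namely
\[
S_{kk'}=\{l\in\cD_{kk'}:J_{kk'}(l)\ge I\}.
\]
By \eqref{eq:I}, $\CH_{kk'}(S_{kk'})\ge I$. Put $\theta_{kk'}=n_2\sum_{l\in S_{kk'}}\beta_l(\Pi_{kl}-\Pi_{k'l})=-\theta_{k'k}$. For a column state $t$ with label $l$, let
\[
b_{kk'}(t)=
\begin{cases}
\one\{l\in S_{kk'}\}\log(\Pi_{kl}/\Pi_{k'l})&\text{if $t$ is typical},\\
-\Lambda\,\one\{\Sigma_{kl}=0\}&\text{otherwise.}
\end{cases}
\]
The weights $a_k(l,l')$ and $b_{kk'}(t)$ are at most $\Lambda$ in absolute value, and they are nonpositive when $\Sigma_{kl}=0$.

Now consider states $s_i,t_j$ with labels $k_i,l_j$, and a binary matrix $W$ with $W_{ij}\le G_{ij}\Sigma_{k_il_j}$. Put $Y_{ij}=W_{ij}$ if $\Sigma_{k_il_j}=1$ and $Y_{ij}=G_{ij}$ otherwise. Put also $P^+_{ij}=\Pi_{k_il_j}\Sigma_{k_il_j}$. We call $(s,t,W)$ an \emph{explanation} of $G$ if the following conditions hold.
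\begin{itemize}
\item[(E1)] At most $\rho n_1$ rows and at most $\rho n_2$ columns are exceptional.
\item[(E2)] If row $i$ is regular with label $k$, then $\sum_jb_{kk'}(t_j)Y_{ij}\ge\theta_{kk'}+\gamma d_1$ for all $k'\ne k$.
\item[(E3)] If column $j$ has label $l$ and $l'\ne l$, then $c_j(l'):=\sum_ia_{k_i}(l,l')Y_{ij}$ satisfies
\begin{align}
c_j(l')&\ge\mu(l,l')-\gamma d_2&&\text{if $j$ is typical},\label{eq:typ}\\
c_j(l')&\ge-\mu(l',l)+2\gamma d_2&&\text{if $j$ is plain and }\KL(l',l)\ge I.\label{eq:plain}
\end{align}
\item[(E4)] $\|W-P^+\|\le\delta\sqrt{d_1d_2}$.
\item[(E5)] At most $\delta n_1$ rows have $k_i\ne z^{(0)}_i$.
\end{itemize}
By the choice of $\gamma$, the inequality in \eqref{eq:typ} implies the one in \eqref{eq:plain}.

We relax the search for an explanation as follows. For every pair $(i,j)$, the variable is a probability distribution of a triple $(s_i,t_j,W_{ij})$ with $W_{ij}\le G_{ij}\Sigma_{k_il_j}$. The marginal of $s_i$ must not depend on $j$, and that of $t_j$ must not depend on $i$. Write $\pE$ for the expectation of a function of one triple, extended linearly to sums of such functions. The constraints are the following.
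\begin{itemize}
\item[(R1)] Condition (E1) holds under $\pE$. Each inequality in (E2) and (E3) holds under $\pE$ after multiplication by the indicator of the state of the row or column concerned. Condition (E5) holds under $\pE$ after multiplication by $\one\{t_j=t\}$, for every $j$ and $t$.
\item[(R2)] For all real functions $f_i$ of $s_i$ and $g_j$ of $t_j$,
\[
2\sum_{i,j}\pE\big[(W_{ij}-P^+_{ij})f_ig_j\big]\le\delta d_1\sum_i\pE f_i^2+\delta d_2\sum_j\pE g_j^2 .
\]
\item[(R3)] There are vectors $v_{i,s}$ and $v'_{j,t}$ with $\langle v_{i,s},v'_{j,t}\rangle=\pE\one\{s_i=s,t_j=t\}$. Vectors belonging to different states of one row or one column are orthogonal, and their squared norms are the probabilities of those states.
\end{itemize}
Every explanation gives a feasible point, made of point masses. The algorithm finds any feasible point and outputs $\hat z_i\in\arg\max_k\pE\one\{k_i=k\}$.

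\paragraph{Computational complexity.}
Constraint (R1) is linear, and (R2) and (R3) are linear matrix inequalities of order $O(n_1+n_2)$. The algorithm solves two semidefinite programs of polynomial size and enumerates $n_1^K$ tuples. As is customary, we disregard numerical precision.

\section{Analysis of the initialization}

\begin{proposition}\label{prop:init}
Suppose that $d_2\to\infty$. W.h.p., simultaneously for all adversaries, $z^{(0)}$ agrees with $z$ on all but $o(n_1)$ rows, up to a relabeling that preserves $(\Sigma,\alpha,\beta)$.
\end{proposition}

\begin{proof}
The matrix $X^*=X(z,z')$ is feasible in the first step. Let $P=\mathbb E[A\mid z']$. Entrywise, $(G-A)(X^*-\hat X)\ge0$. Therefore, for a constant $c>0$,
\[
0\ge\langle A-\tau p\,\one\one^\top,X^*-\hat X\rangle\ge cp\,\|X^*-\hat X\|_1+\langle A-P,X^*-\hat X\rangle .
\]
By Grothendieck's inequality, the last term is $O(\max x^\top(A-P)x')$ in absolute value, the maximum being over sign vectors. Bernstein's inequality and a union bound over $2^{n_1+n_2}$ choices show that this maximum is $O(n_2\sqrt{d_2})$ w.h.p. Hence $\|\hat X-X^*\|_1=o(n_1n_2)$.

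Each class thus contains a row on which $\hat X$ and $X^*$ are $o(n_2)$ apart. Rows of $X^*$ from different classes are $\Omega(n_2)$ apart w.h.p. The tuple formed by these $K$ rows therefore labels all but $o(n_1)$ rows correctly. So the pair kept in the second step satisfies $\|X(y,y')-X^*\|_1=o(n_1n_2)$.

Let $\pi(k)$ be the most frequent value of $y$ on row class $k$, and define $\pi'(l)$ likewise. Then $\Sigma_{\pi(k)\pi'(l)}=\Sigma_{kl}$ for all $k,l$, so $\pi$ and $\pi'$ are bijections by Assumption \ref{ass:2}. Any label taken by a nonvanishing fraction of class $k$ has the same row of $\Sigma$ as $\pi(k)$, and so equals $\pi(k)$. The same holds for columns. After the third step, the relabeling also preserves $\alpha$ and $\beta$.
\end{proof}

All quantities in Section \ref{sec:refine} are invariant under such relabelings, so we may assume that the relabeling is the identity.

\section{Analysis of the refinement}

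\begin{theorem}\label{thm:upper}
Suppose that $n_1p\to\infty$, and fix $\eta\in(0,1)$. Uniformly over $z\in\mathcal Z$, w.h.p.\ the output of the algorithm satisfies
\[
r(\hat z,z)\le e^{-(1-\eta)I}
\]
for every matrix $G$ obtainable from $A$ by monotone changes.
\end{theorem}

We first show that the true labels extend to an explanation. We then show that every feasible point is close to every explanation.

\subsection{The true labels give an explanation}

We use the following result of Le, Levina and Vershynin \cite[Theorem 2.1]{LLV}. Consider a graph on $N$ vertices with independent edges, adjacency matrix $B$ and $d=N\max_{ij}\mathbb EB_{ij}$. With probability at least $1-1/N$, any matrix $B'$ obtained by deleting edges incident to a set of at most $10N/d$ vertices satisfies $\|B'-\mathbb EB\|\le C(\sqrt d+\sqrt{d'})$. Here $d'$ is the maximal degree of $B'$ and $C$ is an absolute constant.

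\begin{lemma}\label{lem:truth}
If $d_2\to\infty$ and $\gamma$ is small enough, then w.h.p.\ every obtainable $G$ has an explanation with labels $(z,z')$.
\end{lemma}

\begin{proof}
We first assign provisional flags, computing the statistics in (E2) and (E3) with the true labels and with $A$ in place of $Y$.

\paragraph{Columns.}
A column is provisionally typical if it satisfies \eqref{eq:typ} for all $l'$. Otherwise it is plain if it satisfies the inequalities required in \eqref{eq:plain}, and exceptional if it does not. In class $l$, the statistic $c_j(l')$ has mean $\mu(l,l')+o(d_2)$ and variance $O(d_2)$. So a column is typical with probability $1-o(1)$, even conditionally on its class and on one of its entries.

Using $1+x\le e^x$, we have in class $l$
\[
\mathbb Ee^{-c_j(l')}\le\exp\Big(n_1\sum_{k:\,\Sigma_{kl}\ne\Sigma_{kl'}}\alpha_k(\Pi_{kl'}-\Pi_{kl})+o(d_2)\Big)
=e^{\mu(l',l)-\KL(l',l)+o(d_2)}.
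\]
By Markov's inequality, \eqref{eq:plain} fails with probability at most $e^{-\KL(l',l)+2\gamma d_2+o(d_2)}$. Since $\KL(l',l)\ge I$ and $\KL(l',l)\asymp d_2$, this is at most $e^{-(1-\eta/4)I}$ for small $\gamma$.

\paragraph{Rows.}
A row is provisionally exceptional if it violates (E2). Let $z_i=k$. The variables $\xi_j=b_{kk'}(t_j)A_{ij}$ are i.i.d., because the provisional state $t_j$ depends only on column $j$ and its label. For $\lambda\in[0,1]$, the preceding paragraph gives
\[
\mathbb Ee^{-\lambda\xi_j}=1+\sum_{l\in S_{kk'}}\beta_l\big(\Pi_{kl}^{1-\lambda}\Pi_{k'l}^\lambda-\Pi_{kl}\big)+o(p).
\]
Markov's inequality with the best $\lambda$ yields
\[
\mathbb P\Big(\sum_j\xi_j<\theta_{kk'}+\gamma d_1\Big)\le e^{-\CH_{kk'}(S_{kk'})+\gamma d_1+o(d_1)}\le e^{-(1-\eta/4)I}
\]
for small $\gamma$, since $\CH_{kk'}(S_{kk'})$ is at least $I$ and is of order $d_1$.

\paragraph{Trimming.}
Let $\Delta=d_1+d_2$. Call a row or column \emph{heavy} if its degree in $A$ exceeds $10\Delta$. By counting paths, a given vertex lies within distance two of a heavy vertex in $A$ with probability at most
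\[
(1+\Delta+\Delta^2)\,\mathbb P\big(\mathrm{Bin}(n_1+n_2,p)\ge10\Delta-1\big)\le e^{-\Delta}\le e^{-I}.
\]
We also declare exceptional all columns within distance one, and all rows within distance two, of a heavy vertex. The expected fraction of exceptional vertices on each side is $o(\rho)$, so (E1) holds w.h.p.

Let $W$ consist of the edges of $A$ on high pairs that do not touch a heavy vertex. These edges belong to $G$. W.h.p.\ there are at most $10(n_1+n_2)/\Delta$ heavy vertices. The result of \cite{LLV}, applied conditionally on $z'$, gives $\|W-P^+\|=O(\sqrt\Delta)=o(\sqrt{d_1d_2})$. This proves (E4), and Proposition \ref{prop:init} gives (E5).

Finally, consider a vertex that is not exceptional. On its high pairs $Y=A$. On its low pairs $Y\le A$ and the weights are nonpositive. If the vertex is a row, its neighbors in $A$ have kept their provisional flags. Its statistics are therefore at least their provisional values, and (E2) and (E3) hold.
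\end{proof}

\subsection{Feasible points are close to the truth}

\begin{lemma}\label{lem:unique}
Let $(s^*,t^*,W^*)$ be an explanation of $G$ with row labels $z$. Every feasible point of the relaxation satisfies $\sum_i\pE\one\{k_i\ne z_i\}\le5\rho n_1$.
\end{lemma}

\begin{proof}
Stars denote quantities of the given explanation. Let $h_i=\one\{k_i\ne z_i\}$. Say that two column states \emph{conflict} if one is typical with a label $l$, the other has a label $l'\ne l$, and either the other is also typical or $\KL(l,l')\ge I$. Let $g_j$ be the indicator that $t_j$ and $t_j^*$ conflict. Put
\[
\mathsf h=\sum_i\pE h_i,\qquad \mathsf g=\sum_j\pE g_j,\qquad
\mathsf e=\sum_{i,j}\pE\big[(W_{ij}+W^*_{ij})h_ig_j\big].
\]
We show that $\mathsf e$ is large if $\mathsf h$ or $\mathsf g$ is large, and then bound $\mathsf e$ by the spectral constraints.

\paragraph{Columns.}
Suppose that $t_j$ and $t_j^*$ conflict, have labels $l$ and $l^*$, and are not exceptional. The lower bounds that (E3) imposes on $c_j(l^*)$ and $c_j^*(l)$ add up to at least $\gamma d_2$. On the other hand, for every $i$ and every value of $(s_i,W_{ij})$,
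\begin{equation}\label{eq:colterm}
a_{k_i}(l,l^*)Y_{ij}+a_{z_i}(l^*,l)Y^*_{ij}\le\Lambda(W_{ij}+W^*_{ij})h_i .
\end{equation}
If $h_i=1$, this holds because a positive term must come from an edge of $W$ or $W^*$. If $h_i=0$, the two weights are opposite. The positive one multiplies an entry of $W$ or $W^*$, and the negative one multiplies $G_{ij}$, so the sum is nonpositive.

Multiply \eqref{eq:colterm} by the indicator of the state $t_j$, apply $\pE$, and sum over $i$, over the states considered and over $j$. By (R1) and (E1),
\begin{equation}\label{eq:colbound}
\gamma d_2(\mathsf g-2\rho n_2)\le\Lambda\mathsf e .
\end{equation}

\paragraph{Rows.}
Suppose that $s_i$ and $s_i^*$ are regular, with labels $k\ne k'$. The two lower bounds in (E2) add up to $2\gamma d_1$. We claim that for every $j$ and every value of $(t_j,W_{ij})$,
\begin{equation}\label{eq:rowterm}
b_{kk'}(t_j)Y_{ij}+b_{k'k}(t_j^*)Y^*_{ij}\le\Lambda(W_{ij}+W^*_{ij})g_j .
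\end{equation}
This is clear when $g_j=1$, and when neither term is positive. Suppose that $g_j=0$ and that, say, the first term is positive. Then $G_{ij}=1$, and $t_j$ is typical with a label $l\in S_{kk'}$ such that $\Sigma_{kl}=1$ and $\Sigma_{k'l}=0$. Let $l^*$ be the label of $t^*_j$.
\begin{itemize}
\item If $t_j^*$ is typical, then $l^*=l$ because there is no conflict. The two terms cancel.
\item If $t_j^*$ is not typical, then $l^*=l$ or $\KL(l,l^*)<I\le J_{kk'}(l)$. In both cases $\Sigma_{k'l^*}=0$, so the second term equals $-\Lambda$.
\end{itemize}
This proves \eqref{eq:rowterm}. Summing as before gives
\begin{equation}\label{eq:rowbound}
\gamma d_1(\mathsf h-2\rho n_1)\le\Lambda\mathsf e .
\end{equation}

\paragraph{Spectral bound.}
Let $T=d_1\mathsf h+d_2\mathsf g$. By (R2), $\sum_{i,j}\pE[(W_{ij}-P^+_{ij})h_ig_j]\le\delta T/2$.

By (R3), $\pE[h_ig_j]$ is the inner product of two vectors, depending only on $i$ and only on $j$, with squared norms $\pE h_i$ and $\pE g_j$. Hence (E4) gives
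\[
\sum_{i,j}(W^*_{ij}-P^{+*}_{ij})\,\pE[h_ig_j]\le\delta\sqrt{d_1d_2\,\mathsf h\,\mathsf g}\le\delta T/2 .
\]
Next, $h_i\le\one\{k_i\ne z_i^{(0)}\}+\one\{z_i\ne z_i^{(0)}\}$. So (R1) and (E5) give $\sum_{i,j}\pE[h_ig_j]\le2\delta n_1\mathsf g$. The entries of $P^+$ and $P^{+*}$ are at most $p$, and therefore
\[
\mathsf e\le\delta T+4\delta d_2\mathsf g\le5\delta T=\frac{\gamma T}{10\Lambda}.
\]
Averaging \eqref{eq:colbound} and \eqref{eq:rowbound}, we get $T/2-2\rho n_1d_1\le T/10$. Thus $d_1\mathsf h\le T\le5\rho n_1d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
On the event of Lemma \ref{lem:truth}, the relaxation is feasible and Lemma \ref{lem:unique} applies. A row with $\hat z_i\ne z_i$ has $\pE h_i\ge1/2$. Hence $r(\hat z,z)\le10\rho$, which is at most $e^{-(1-\eta)I}$ for large $n_1$.
\end{proof}

\section{Minimax lower bound}\label{sec:lower}

\begin{theorem}\label{thm:collapse}
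Suppose that $n_1p\le\frac18(q/2p)^K\min_l\beta_l$. For every $n_2$ and every $z$, there is a monotone adversary under which the entries of $G$ are i.i.d.\ Bernoulli variables with mean $2p$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\eta\in(0,1)$, and let $u\to\infty$ satisfy $I\le u\le(1-\eta)\log n_1$. Then
\[
\liminf_{n_1\to\infty}\ \inf_{\hat z}\ \sup\ \mathbb P\Big(r(\hat z,z)\ge e^{-(1+2\eta)u}\Big)\ge\frac13 ,
\]
where the infimum is over all estimators and the supremum is over $z\in\mathcal Z$ and monotone adversaries.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold in the semirandom BiSBM, and the positive statements are achieved in polynomial time.
\begin{enumerate}
\item Almost full recovery is possible if and only if $n_1p\to\infty$.
\item If $n_1p\to\infty$ and $\limsup I/\log n_1<1$, the optimal misclustering rate is $e^{-(1+o(1))I}$, in the sense of Theorems \ref{thm:upper} and \ref{thm:lower}.
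\item Exact recovery is possible if $\liminf I/\log n_1>1$, and impossible if $\limsup I/\log n_1<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:upper} with small $\eta$, noting that $r<1/n_1$ forces $r=0$. For the converses, apply Theorem \ref{thm:lower} with $u=I$ when $I\to\infty$. Along a subsequence where $I$ is bounded, let $u\to\infty$ arbitrarily slowly.
\end{proof}

\begin{remark}
In the symmetric model with $n_2/n_1\to\infty$, the exact recovery threshold is
\[
n_1(p-q)\log(p/q)=K\log n_1 .
\]
For $n_2=n_1^a$ with $a>1$, the required density exceeds that of \cite{NST,BT} by a factor of order $n_1^{(a-1)/2}\sqrt{\log n_1}$.
\end{remark}

Both adversaries act on columns independently, by moving probability mass from one value of a column to another. A prescribed system of legal moves can be realized by randomization as soon as the total demand on each value does not exceed its mass.

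\subsection{Proof of Theorem \ref{thm:collapse}}
By independent additions and deletions, first bring the edge probabilities to $p$ on high pairs and to $q$ on low pairs. Identify a column with its set of neighbors $e\subseteq[n_1]$. The target law is $\nu(e)=(2p)^{|e|}(1-2p)^{n_1-|e|}$. Since $n_1p\le1/4$, we have $p^{|e|}\le\nu(e)\le(2p)^{|e|}$ for $e\ne\emptyset$.

Let $V_l=\{i:\Sigma_{z_il}=1\}$. A column of class $l$ is \emph{free} if it has no neighbor in $V_l$, and its set of neighbors is then called its \emph{tag}. From every column that is not free, delete the edges outside $V_l$. These columns put mass at most $p^{|e|}\le\nu(e)$ on each $e\ne\emptyset$.

We fill the remaining mass at $e$ with free columns. As $\Sigma$ has no zero row, there is a class $l$ with $|e\cap V_l|\ge|e|/K$. Take free columns of this class with tag $f=e\setminus V_l$, and add the edges $e\cap V_l$. The mass of free columns of class $l$ with tag $f$ is at least $\beta_lq^{|f|}/2$. With $M=\max(1,|f|/K)$, the demand on them is at most
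\[
(2p)^{|f|}\sum_{j\ge M}(2n_1p)^j\le2q^{|f|}\big(2n_1p\,(2p/q)^K\big)^M\le\beta_lq^{|f|}/2 .
\]
So all demands can be met. Delete every edge of the unused free columns. The resulting law agrees with $\nu$ on nonempty sets, and hence equals $\nu$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $k,k',S$ attain the minimum in \eqref{eq:I}, and put $\cN=\cD_{kk'}\setminus S$. Then $\CH_{kk'}(S)\le u$, and $J_{kk'}(l)\le u$ for $l\in\cN$. We have $d_2=O(u)$, so $p\to0$. If $S\ne\emptyset$, we also have $d_1=O(u)$. Put $\epsilon=e^{-(1+\eta)u}$ and $\zeta=u^{-2}$.

\paragraph{Step 1. Selecting ambiguous rows.}
Start from a labeling with class sizes $\alpha_kn_1+O(1)$. Form a pool $U$ of $\lfloor n_1/(2u)\rfloor$ rows from each of the classes $k$ and $k'$. Redraw their labels independently and uniformly from $\{k,k'\}$. The resulting labeling lies in $\mathcal Z$ w.h.p.

Each column whose class is in $S$ is \emph{revealed}, together with its label, independently with probability $1-\zeta$. The adversary leaves these columns unchanged. Given their labels, let $Q_k$ and $Q_{k'}$ be the two possible laws of a pool row on the revealed columns. We claim that w.h.p.
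\begin{equation}\label{eq:overlap}
\sum_x\min\{Q_k(x),Q_{k'}(x)\}\ge\epsilon .
\end{equation}
This is trivial if $S=\emptyset$. Otherwise, let $\lambda\in(0,1)$ minimize $Z=\sum_xQ_k(x)^{1-\lambda}Q_{k'}(x)^\lambda$. W.h.p.\ there are $(\beta_l+o(1))n_2$ revealed columns in each class $l\in S$, and so $-\log Z\le\CH_{kk'}(S)+o(d_1)$. Under the product law $Q_k^{1-\lambda}Q_{k'}^\lambda/Z$, the variable $\log(Q_k/Q_{k'})$ has mean zero and variance $O(d_1)$. Also,
\[
\min\{Q_k,Q_{k'}\}\ge Q_k^{1-\lambda}Q_{k'}^\lambda\, e^{-|\log(Q_k/Q_{k'})|}.
\]
By Jensen's inequality, the sum in \eqref{eq:overlap} is at least $Ze^{-O(\sqrt{d_1})}\ge e^{-u-o(u)}$. This proves the claim.

Let $\bar Q$ be the law proportional to $\min\{Q_k,Q_{k'}\}$. Independently for each $i\in U$, the adversary marks row $i$ with probability $\epsilon\bar Q(x)/Q_{z_i}(x)\le1$, where $x$ is the revealed part of the row. For both labels, the probability of being marked with revealed part $x$ is $\epsilon\bar Q(x)$. Let $H$ be the set of marked rows and $h=|H|$. Since $\epsilon n_1/u\to\infty$, w.h.p.
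\[
h=(1+o(1))\,\epsilon n_1/u,\qquad hp=O(\epsilon).
\]

We give the estimator the revealed columns, the set $H$ and all row labels outside $H$, and we condition on this information. The labels $\sigma$ on $H$ are then uniform on $\{k,k'\}^H$. The unrevealed columns are i.i.d.\ given $\sigma$, with class probabilities proportional to
\[
\tilde\beta_l=\zeta\beta_l\quad(l\in S),\qquad\tilde\beta_l=\beta_l\quad(l\notin S).
\]
We use $\tilde\beta$ as unnormalized masses. The adversary will make the law of these columns almost independent of each $\sigma_i$.

\paragraph{Step 2. The target law.}
On $H$, first bring the edge probabilities of the unrevealed columns to $p$ on high pairs and to $q$ on low pairs. Write a column as $(\omega,e)$, where $\omega$ lists its entries outside $H$ and $e\subseteq H$ is its set of neighbors in $H$. Let $P_l$ be the law of $\omega$ in class $l$. Put $H_l=\{i\in H:\Sigma_{\sigma_il}=1\}$, and let $B_l$ be the law of $e\cap H_l$ in class $l$.

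A column of class $l$ is now called free if $e\cap H_l=\emptyset$, and its tag is $e$. Given the class and $\omega$, the probability of being free with a given tag $f\subseteq H\setminus H_l$ is at least $q^{|f|}/2$.

For $l\in\cN$, let $\bar l$ attain the minimum defining $J_{kk'}(l)$. Then
\begin{equation}\label{eq:cover}
H_l\cup H_{\bar l}=H\quad\text{for every }\sigma .
\end{equation}
We use two maps on $\omega$.
\begin{itemize}
\item The map $\phi_l$ overwrites each coordinate $i$ such that $\Sigma_{z_il}=\Sigma_{z_i\bar l}$ by this common value. It is legal for columns of both classes $l$ and $\bar l$.
\item The map $\psi_l$ replaces $\omega$ by $\omega_l^*=(\Sigma_{z_il})_{i\notin H}$. It is legal for class $l$.
\end{itemize}
Let $R_l$ and $\bar R_l$ be the images of $P_l$ and $P_{\bar l}$ under $\phi_l$. For $r\ge1$, set
\[
O_{l,r}=\big\{x:R_l(x)\le e^{(1+\eta/2)u\lceil r/2\rceil}\bar R_l(x)\big\},\qquad\pi_{l,r}=1-R_l(O_{l,r}).
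\]
Under $R_l$, the variable $\log(R_l/\bar R_l)$ is a sum of independent bounded terms. Its mean is $(1+o(1))\KL(l,\bar l)\le(1+o(1))u$ and its variance is $O(u)$. Bernstein's inequality gives a constant $c>0$ such that
\begin{equation}\label{eq:tail}
\pi_{l,r}\le e^{-cur}\quad\text{for all }r\ge1 .
\end{equation}
For $e\ne\emptyset$, the target mass is
\begin{equation}\label{eq:target}
\nu(x,e)=\sum_{l\in\cN}\tilde\beta_l\,p^{|e|}\Big[R_l(x)\one\{x\in O_{l,|e|}\}+\pi_{l,|e|}\one\{x=\omega^*_l\}\Big]+\sum_{l\notin\cN}\tilde\beta_lP_l(x)B_l(e).
\end{equation}
It depends on $\sigma$ only through the laws $B_l$ with $l\in S$.

\paragraph{Step 3. Reaching the target.}
Consider a column of class $l$ that is not free. Delete its edges in $H\setminus H_l$, and let $r$ be the number of its remaining edges in $H$. If $l\in\cN$, apply $\phi_l$ when $\phi_l(\omega)\in O_{l,r}$, and apply $\psi_l$ otherwise. These columns supply exactly the second sum in \eqref{eq:target}. They overfill no term of the first sum, because $B_l(e)\le p^{|e|}$.

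The rest of the term indexed by $l\in\cN$ is supplied by free columns. There are three cases. In each, we bound the fraction that is used among the free columns with a given class, a given $\omega$ and a given tag $f$. Put $m=\max(1,|f|)$.
\begin{enumerate}
\item \emph{The first part of the bracket, when $|e\cap H_l|\ge|e|/2$.} Use columns of class $l$ with $\phi_l(\omega)=x$ and tag $f=e\setminus H_l$. Add the edges $e\cap H_l$, of which there are at least $m$, and apply $\phi_l$. The fraction used is at most
\[
2(p/q)^{|f|}\sum_{j\ge m}(hp)^j=o(1).
\]
\item \emph{The first part of the bracket, when $|e\cap H_l|<|e|/2$.} Use columns of class $\bar l$ with $\phi_l(\omega)=x$ and tag $f=e\setminus H_{\bar l}$. Add the edges $e\cap H_{\bar l}$ and apply $\phi_l$. By \eqref{eq:cover}, $f\subseteq e\cap H_l$. The number $j$ of added edges therefore satisfies $j\ge\lceil|e|/2\rceil$ and $j>|f|$. By the definition of $O_{l,|e|}$, the fraction used is at most
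\[
2\,\frac{\tilde\beta_l}{\tilde\beta_{\bar l}}\,(p/q)^{|f|}\sum_{j>|f|}\big(hp\,e^{(1+\eta/2)u}\big)^j=O\big(u^2e^{-\eta u/2}\big)=o(1).
\]
\item \emph{The second part of the bracket.} Use columns of class $l$ with tag $f=e\setminus H_l$, chosen independently of $\omega$. Add the edges $e\cap H_l$ and apply $\psi_l$. By \eqref{eq:tail}, the fraction used is at most
\[
2(p/q)^{|f|}e^{-cum}\sum_{j\ge0}(hp)^j=o(1).
\]
\end{enumerate}
The bounds are uniform in $\omega$, $f$ and $\sigma$, so all demands can be met together. Delete the edges in $H$ of every unused free column. The masses with $e\ne\emptyset$ are now exactly those of \eqref{eq:target}.

It remains to fix the marginal law outside $H$. Each class is subject to a list of at most $L+1$ maps, and this list does not depend on $\sigma$. Given the class and $\omega$, each map has so far been applied with probability $o(1)$, and the unused free columns have probability $1-o(1)$. Apply each map to further unused columns, keeping $e=\emptyset$, until its conditional probability is exactly $1/(3L)$. The marginal law outside $H$ then does not depend on $\sigma$. Together with \eqref{eq:target}, this marginal determines the masses with $e=\emptyset$.

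\paragraph{Conclusion.}
Changing one label $\sigma_i$ changes $B_l$ by at most $p$ in total variation, and only for $l\in S$. The unnormalized law of a column therefore changes by $O(\zeta p)$, and not at all if $S=\emptyset$. W.h.p.\ there are $O(n_2\sum_l\tilde\beta_l)$ unrevealed columns. If $S\ne\emptyset$, the conditional law of $G$ thus changes by $O(\zeta d_1)=O(1/u)$.

As in Assouad's lemma, any estimator errs on each row of $H$ with conditional probability at least $1/2-o(1)$. The number of errors in $H$ is at most $h$, so it is at least $h/4$ with probability at least $1/3-o(1)$.

Apply this to $\hat z$ after permuting its labels to agree best with the known labels outside $U$. On the event $r(\hat z,z)<h/(4n_1)=o(1)$, this is the permutation that attains $r(\hat z,z)$, because $|U|=o(n_1)$. Hence, with probability at least $1/3-o(1)$,
\[
r(\hat z,z)\ge\frac h{4n_1}\ge e^{-(1+2\eta)u}.
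\]
Averaging over the prior on $z$ completes the proof. \qed

\section{Conclusion and future work}
Against a monotone adversary, additional columns improve the optimal exponent only up to a constant aspect ratio. Beyond that point the exponent is set by the probability that a column resembles a typical column of another class. Formula \eqref{eq:I} describes both regimes and the transition between them, and it is attained in polynomial time.

Several questions remain. We assumed known parameters, fixed $K$ and $L$, and fixed ratios between the entries of $\Pi$. Our semidefinite program is large, and a fast iterative method with the same guarantee would be useful. We locate the loss of all information at $n_1p\asymp1$ but do not find its sharp constant. Finally, our adversaries inspect the realized columns. We do not know the minimax rate when the adversary must choose the edge probabilities before the graph is drawn.

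\end{document}
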